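\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Zero-free regions near a line: a short proof]{A short proof of zero-free regions near a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bickel, Pascoe and Sargent proved that if an entire function of genus one has well-spaced zeros and satisfies a Hankel positivity condition of order $N$, then its non-real zeros lie at distance at least of order $N^{1/9}$ from the real axis. We prove a stronger inequality in a few lines, by testing the Hankel matrix against the single polynomial $w(1-w^2)^m$.

They also conjectured that their exponent is optimal. In a separate final section, we show that the optimal distance is in fact of order $N$.
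\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and setup}
Consider an entire function of genus one that does not vanish at the origin,
\begin{equation}\label{eqn:f}
f(z)=e^{d_1+d_2z}\prod_{j=1}^{\infty}\left(1-\frac{z}{\lambda_j}\right)e^{z/\lambda_j},
\qquad \sum_j\frac{1}{|\lambda_j|^2}<\infty .
\end{equation}
Whether the $\lambda_j$ are all real can be read off from $g=-f'/f$. At a real point $x$ with $f(x)\ne0$, expand $g(x+z)=\sum_{n\ge0}a_n(x)z^n$ and form the Hankel matrices
\[
A_N(x)=\big[\,a_{r+s-1}(x)\,\big]_{r,s=1}^{N}.
\]
By a criterion going back to Grommer \cite{Grommer}, the zeros are real exactly when all of these matrices are positive semidefinite. Bickel, Pascoe and Sargent \cite{BPS} asked what survives when $N$ is held fixed. In their terminology, $f$ belongs to the \textbf{$N$-th order Laguerre-P\'olya class}, or \textbf{$N$-LP}, if $d_2$ is real and $A_N(x)$ is positive semidefinite at every real $x$ with $f(x)\neq0$.

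Their answer involves three quantities. The \textbf{spacing constant} $c$ and the \textbf{height} $b$ are
\begin{align*}
c&=\inf\left\{|\Re(\lambda_j-\lambda_k)| : j\ne k,\ \lambda_j\ne\bar\lambda_k\right\},\\
b&=\inf\left\{|\Im\lambda_j| : \Im\lambda_j\ne0\right\},
\end{align*}
except that $c=0$ when $f$ has a multiple zero and $b=\infty$ when all zeros are real. The \textbf{aperture} is $\kappa=b/c$ when $c>0$, in which case $f$ is called \textbf{spaced}, and $\kappa=\infty$ when $c=0$.

\subsection{Main Results}
Our purpose is to give a short proof of the main theorem of \cite{BPS}, which forces the aperture to grow with $N$.

\begin{theorem}[{\cite[Theorem 1.2]{BPS}}]\label{thm:BPS}
If $f$ is as in \eqref{eqn:f} and belongs to $N$-LP, then
\[
N\le\frac{\ln\left(\frac{4\pi^2}{3}+4\right)}{\ln2}
+\frac{\pi^3\sqrt3}{\ln2}\left(\kappa+\sqrt{1+\kappa^2}\right)^6\left(1+\kappa^2\right)^{3/2}.
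\]
\end{theorem}

What our argument yields is the following estimate, which is stronger for every finite $\kappa$. Both theorems are proved in Section \ref{sec:spaced}.

\begin{theorem}\label{thm:main}
If $f$ is as in \eqref{eqn:f} and belongs to $N$-LP, then $\kappa>0$ and
\[
N\le 2+(1+\kappa^2)^2\ln(7\kappa^2).
\]
\end{theorem}

The starting point is the same as in \cite{BPS}. Positivity of $A_N(x)$ says that $\sum_jq(1/(\lambda_j-x))^2\ge0$ for real polynomials $q$ of degree at most $N$ with $q(0)=0$, and one places $x$ directly beneath a non-real zero of nearly minimal height. The proof in \cite{BPS}, the only earlier one we know, first estimates this sum with $\sin(tw)$ in place of $q(w)$. It then tunes $t$, passes to a Taylor polynomial, and controls the error by Cauchy estimates. It also calls on the case $N=1$ and on the conjugate symmetry of the zeros.

All of those steps disappear if one takes
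\[
q(w)=w(1-w^2)^m .
\]
After rescaling so that $c=1$, the factor $1-w^2$ lies in $[0,1]$ at the real zeros, and its modulus is at most $1+1/(1+\kappa^2)$ at the competing non-real zeros. At the chosen zero it is about $1+1/\kappa^2$. So the chosen zero, whose term is negative, dominates once $m$ is large.

For $m=0$ this is essentially the proof of the first order result \cite[Theorem 1.1]{BPS}, and the count \eqref{eqn:count} below is taken from there. That a conjugate pair near the axis violates the first order (Laguerre) inequality is well known; see \cite[Section 2]{Csordas}. Exposing an exceptional zero by taking high powers is also an old device, familiar from Bombieri and Lagarias's treatment \cite{BL} of Li's criterion. In the variable $y=w^2$ our sums take the form $\sum_jy_j(1-y_j)^{2m}$, as in the Hausdorff moment problem, and Zhang \cite{Zhang} has used the infinite family of sums of this type to characterize real-rootedness. Our contribution is to observe that, for spaced functions, one such sum gives the quantitative theorem.

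The bound in Theorem \ref{thm:BPS} has order $\kappa^9$, which is conjectured in \cite{BPS} to be best possible. Theorem \ref{thm:main} already rules this out. With somewhat more work, one can identify the correct order.

\begin{theorem}\label{thm:linear}
Let $N\ge1$. Every $f$ as in \eqref{eqn:f} that belongs to $N$-LP satisfies $N\le32\kappa+3$. On the other hand, some such $f$ has $\kappa=4N$.
\end{theorem}

Section \ref{sec:rh} records a consequence for the zeta function. Sections \ref{sec:prelim} and \ref{sec:spaced} contain the complete proof of Theorems \ref{thm:BPS} and \ref{thm:main} and rely on no outside results. Theorem \ref{thm:linear} is a supplement that plays no part in that proof; it is established in Section \ref{sec:order}.

\section{Connections to the Riemann hypothesis}\label{sec:rh}

Write the zeros of the zeta function in the upper half plane as $\rho_k=\frac12+i\eta_k$, and put $\Lambda(z)=\prod_k(1-z/\eta_k^2)$. The Riemann hypothesis asserts that $\Lambda$ has only real zeros. In \cite[Section 2]{BPS}, membership of $\Lambda$ in $N$-LP is proposed as a relaxation of that assertion, and $\Lambda$ is conjectured to be spaced, with $c>159$. Since
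\[
|\Im(\eta_k^2)|=2\,\Im(\rho_k)\left|\tfrac12-\Re(\rho_k)\right|,
\]
Theorem \ref{thm:linear} gives the following conditional statement.

\begin{corollary}
Suppose that $\Lambda$ belongs to $N$-LP and has spacing constant $c>0$. Then each $\rho_k$ off the critical line satisfies
\[
\Im(\rho_k)\left|\tfrac12-\Re(\rho_k)\right|\ge\frac{c\,(N-3)}{64}.
\]
\end{corollary}

The corresponding lower bound in \cite{BPS} grows like $N^{1/9}$.

\section{Hankel Matrices associated to Hadamard Products}\label{sec:prelim}

We need one identity, which also underlies \cite[Lemma 3.1]{BPS}.

\begin{lemma}\label{lem:poly}
Let $f$ be as in \eqref{eqn:f}, let $x$ be real with $f(x)\ne0$, and let $q(w)=\sum_{r=1}^Nq_rw^r$ have real coefficients. Then
\begin{equation}\label{eqn:form}
\sum_jq\left(\frac1{\lambda_j-x}\right)^2=\sum_{r,s=1}^Nq_rq_s\,a_{r+s-1}(x).
\end{equation}
In particular, the left side is nonnegative if $f$ belongs to $N$-LP.
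\end{lemma}

\begin{proof}
From \eqref{eqn:f} we get $g'(z)=\sum_j(\lambda_j-z)^{-2}$, with absolute and locally uniform convergence away from the zeros. Hence $a_n(x)=\sum_j(\lambda_j-x)^{-n-1}$ for $n\ge1$. Now expand the squares in \eqref{eqn:form}.
\end{proof}

\section{Spaced functions}\label{sec:spaced}

Let $f$ belong to $N$-LP. Our upper bounds on $N$ are trivial when $\kappa=\infty$, so assume that $\kappa<\infty$. Then $c>0$ and $f$ has a non-real zero $\lambda$. Put
\[
x=\Re\lambda,\qquad \beta=\frac{|\Im\lambda|}{c},\qquad z_j=\frac{\lambda_j-x}{c},\qquad J=\{j:\Re z_j\ne0\}.
\]
By the choice of $\lambda$, we can make $\beta$ as close to $\kappa$ as we wish.

The zeros are simple, and any two of them are either conjugate or have real parts at least $c$ apart. So the only $z_j$ on the imaginary axis are one or both of $\pm i\beta$. In particular $f(x)\neq0$, and we may set $w_j=1/z_j$. Likewise, each vertical line carries at most two of the $z_j$, and the $n$-th occupied line on either side of the imaginary axis is at distance at least $n$ from it. Therefore
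\begin{equation}\label{eqn:count}
\sum_{j\in J}|w_j|^2\le4\sum_{n=1}^\infty\frac1{n^2}<7 .
\end{equation}

Let $q$ be an odd real polynomial of degree at most $N$. Lemma \ref{lem:poly}, applied to $q(cw)$, gives $\sum_jq(w_j)^2\ge0$. As $q(\pm i/\beta)$ is purely imaginary, each of the one or two terms with $j\notin J$ equals $-|q(i/\beta)|^2$. Thus
\begin{equation}\label{eqn:test}
|q(i/\beta)|^2\le\sum_{j\in J}|q(w_j)|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j\in J$, so that $|\Re z_j|\ge1$. If $z_j$ is real, then $0\le1-w_j^2\le1$. If not, then $|\Im z_j|\ge\kappa$, so $|z_j|^2\ge1+\kappa^2$. In both cases,
\[
|1-w_j^2|\le1+\frac1{1+\kappa^2}.
\]
Take $q(w)=w(1-w^2)^m$ with $m=\lfloor(N-1)/2\rfloor$. Then \eqref{eqn:test} and \eqref{eqn:count} give
\[
\frac1{\beta^2}\left(1+\frac1{\beta^2}\right)^{2m}\le7\left(1+\frac1{1+\kappa^2}\right)^{2m}.
\]
The right side does not depend on $\lambda$. Letting $\beta\to\kappa$, we see that $\kappa>0$ and that the inequality holds with $\beta=\kappa$. It then rearranges to
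\[
1\le7\kappa^2\left(1-\frac1{(1+\kappa^2)^2}\right)^{2m}\le7\kappa^2e^{-2m/(1+\kappa^2)^2}.
\]
Hence $N-2\le2m\le(1+\kappa^2)^2\ln(7\kappa^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BPS}]
Since $\ln(7\kappa^2)\le7(1+\kappa^2)$, Theorem \ref{thm:main} gives
\[
N\le2+7(1+\kappa^2)^3\le2+7\left(\kappa+\sqrt{1+\kappa^2}\right)^6\left(1+\kappa^2\right)^{3/2}.
\]
Finally, $2<\ln(\frac{4\pi^2}{3}+4)/\ln2$ and $7<\pi^3\sqrt3/\ln2$.
\end{proof}

\section{The optimal order}\label{sec:order}

We now prove the two halves of Theorem \ref{thm:linear}. For the first, we combine a high power with the standard device of making the test polynomial vanish at the nearby zeros.

\begin{proof}[Proof that $N\le32\kappa+3$]
Keep the assumptions and notation of Section \ref{sec:spaced}. This time we need the zeros to be symmetric under conjugation, as in \cite[Lemma 4.1]{BPS}. This holds because $g'=a_1$ is real on the real line, so $g'(\bar z)=\overline{g'(z)}$, and the poles of $g'$ are exactly the zeros of $f$.

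Let $S=\{s\in J:|z_s|<2\beta\}$. Counting vertical lines as before shows that $|S|\le8\beta$. Put $k=\lceil8\beta\rceil$ and
\[
P(w)=\prod_{s\in S}(1-z_s^2w^2),\qquad q(w)=w^{2k+1}P(w).
\]
Then $q$ is odd and real, and $\deg q\le32\beta+3$. Since we can let $\beta\to\kappa$, it suffices to show that $\deg q>N$. Suppose not, so that \eqref{eqn:test} applies.

Both of the numbers $|z_s\pm i\beta|$ are at least $|\Re z_s|$, and one of them is at least $\beta$. So $|1+z_s^2/\beta^2|\ge|\Re z_s|/\beta$. With $L=\lfloor\beta\rfloor$, the same count of vertical lines gives
\[
|P(i/\beta)|\ge\prod_{s\in S}\min\left\{1,\frac{|\Re z_s|}{\beta}\right\}
\ge\prod_{n=1}^{L}\left(\frac n\beta\right)^4=\left(\frac{L!}{\beta^L}\right)^4\ge e^{-4\beta}.
\]
For $j\in S$ we have $q(w_j)=0$. For $j\in J\setminus S$ we have $|w_j|\le1/(2\beta)$, and so $|P(w_j)|\le2^{8\beta}$. Now \eqref{eqn:test} and \eqref{eqn:count} yield
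\[
\beta^{-4k-2}e^{-8\beta}\le7\,(2\beta)^{-4k}\,4^{8\beta}.
\]
Since $7\beta^2<(e\beta)^2\le e^{2\beta}$ and $e^{10}<4^8$, it follows that
\[
16^k\le7\beta^2e^{8\beta}4^{8\beta}<16^{8\beta}.
\]
This contradicts $k\ge8\beta$.
\end{proof}

For the second half, we interlace a lattice of real zeros with a lattice of conjugate pairs.

\begin{proof}[An example in $N$-LP with $\kappa=4N$]
Let
\[
h(z)=\cosh(4\pi N)-\cos(2\pi z),\qquad f(z)=h(z)\cos(\pi z).
\]
Both functions are even, of order one, and nonzero at the origin, so by Hadamard's factorization theorem they have the form \eqref{eqn:f} with $d_2=0$. The zeros of $f$ are simple and lie at $n+\frac12$ and $n\pm2Ni$ for $n\in\mathbb Z$. Thus $c=\frac12$, $b=2N$ and $\kappa=4N$.

Fix a real $x\notin\frac12+\mathbb Z$ and a polynomial $q$ as in Lemma \ref{lem:poly}. Write
\[
F(z)=q\left(\frac1{z-x}\right)=\frac{p(z)}{(z-x)^N},\qquad\deg p\le N-1 .
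\]
The matrix $A_N(x)$ is real and symmetric, so by \eqref{eqn:form} we only need to show that $\sum_jF(\lambda_j)^2\ge0$. Let $t_1<\dots<t_N$ be the real zeros of $f$ in $(x,x+N)$, and set $M=\max_k|F(t_k)|$. The real zeros contribute at least $M^2$ to the sum.

By \eqref{eqn:form} applied to $h$, the non-real zeros contribute the residue of $-F^2h'/h$ at $x$. As $h$ has no zeros in $|z-x|\le N$, this residue is
\[
E=-\frac1{2\pi i}\int_{|z-x|=N}F(z)^2\,\frac{h'(z)}{h(z)}\,dz .
\]
On the circle of integration, $|\sin2\pi z|$ and $|\cos2\pi z|$ are at most $e^{2\pi N}$. Hence $|h|\ge\frac14e^{4\pi N}$ and $|h'/h|\le8\pi e^{-2\pi N}$ there. Also $|p(t_k)|\le N^NM$ and $|z-t_k|\le2N$, so Lagrange interpolation of $p$ at the $t_k$ gives
\[
|F(z)|\le M\sum_{k=1}^N\frac{(2N)^{N-1}}{(k-1)!\,(N-k)!}=M\,\frac{(4N)^{N-1}}{(N-1)!}\le4^{N-1}e^NM .
\]
Using $e^{2\pi-2}>64$, we conclude that
\[
|E|\le\frac{\pi N}{2}\left(16e^{2-2\pi}\right)^NM^2\le\frac{\pi N}{2\cdot4^N}\,M^2\le M^2 .
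\]
So the full sum is nonnegative, and $f$ belongs to $N$-LP.
\end{proof}

\end{document}
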